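\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\av}[1]{\langle #1\rangle}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Boltzmann equation with very soft potentials]{Global bounds for the cut-off Boltzmann equation with very soft potentials via radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spatially homogeneous Boltzmann equation in $\R^3$ with the cut-off kernel $|v-v_*|^{\lambda}$. For $\lambda<-2$ the mass, the energy, the entropy and the Fisher information are all supercritical, and it is an open problem whether large solutions remain bounded. We find a family of Lyapunov functionals for radial solutions which starts at the Fisher information and goes beyond it in scaling. It follows that regular radial data of any size give global solutions for $-5/2\le\lambda\le 0$, and that all their $L^p$-norms are bounded uniformly in time if $\lambda>-5/2$.
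\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
The velocity distribution $f(t,v)\geq 0$ of a dilute gas that is uniform in space satisfies
\begin{equation}\label{BE}
\frac{\partial f}{\partial t}=Q(f,f)=Q^+(f,f)-Q^-(f,f)\quad\text{in }(0,\infty)\times\R^3 .
\end{equation}
Two particles with velocities $v,v_*$ and relative velocity $u=v-v_*$ leave a collision with the velocities
\[
v'=\frac{v+v_*}{2}+\frac{|u|}{2}\,\omega,\qquad v_*'=\frac{v+v_*}{2}-\frac{|u|}{2}\,\omega,\qquad \omega\in S^2 .
\]
We take the collision kernel $B=|u|^\lambda/4\pi$. Its angular part is constant, as for hard spheres, and so it satisfies Grad's cut-off assumption. The gain and loss terms are
\begin{equation}\label{gain}
Q^+(f,g)(v)=\frac1{4\pi}\int_{\R^3}\int_{S^2}f(v')\,g(v_*')\,|u|^\lambda\dd\omega\dd v_*
\end{equation}
and
\begin{equation}\label{loss}
Q^-(f,g)=f\,\nu_g,\qquad \nu_g(v)=\int_{\R^3}g(v_*)\,|v-v_*|^\lambda\dd v_* .
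\end{equation}
The exponents $-3<\lambda<0$ describe soft potentials, and we call them very soft if $\lambda<-2$. For soft potentials the collision frequency $\nu_f$ is large wherever $f$ concentrates, and the question is whether this feedback can produce a singularity.

We work in the Banach space $X$ with norm
\[
\|f\|_X=\|f\|_{\infty}+\int_{\R^3}(1+|v|^2)\,|f|\dd v+\int_{\R^3}(1+|v|)\,|\nabla f|\dd v .
\]

\subsection{Beyond the Fisher information}
Equation \eqref{BE} is invariant under the scaling
\[
f_\varepsilon(t,v)=\varepsilon^{-3-\lambda}f(t,v/\varepsilon).
\]
For $\lambda<0$ the mass, the energy and the entropy of $f_\varepsilon$ tend to zero with $\varepsilon$. These quantities are therefore supercritical: they do not detect concentration at the rate allowed by the equation.

A stronger quantity is the Fisher information $\int|\nabla f|^2/f$. Its monotonicity was found by McKean \cite{McK} for Kac's model, and by Toscani \cite{T} and Villani \cite{V1} for Maxwellian molecules. Following the work of Guillen and Silvestre \cite{GS} on the Landau equation, Imbert, Silvestre and Villani \cite{ISV} proved it for a large class of kernels, ours included. They deduced global regularity for very soft potentials \emph{without} cut-off, where the collision operator is diffusive. With cut-off there is no diffusion. The Fisher information of $f_\varepsilon$ is proportional to $\varepsilon^{-2-\lambda}$, so it too is supercritical when $\lambda<-2$.

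For $q\ge2$ and $0\le f\in X$ we introduce
\begin{equation}\label{Jq}
J_q(f)=\int_{\{f>0\}}\frac{|\nabla f|^q}{f^{\,q-1}\,|v|^{q-2}}\dd v .
\end{equation}
Thus $J_2$ is the Fisher information, and $J_q(f_\varepsilon)=\varepsilon^{2-2q-\lambda}J_q(f)$. The functional $J_q$ is subcritical as soon as $\lambda>2-2q$.

\begin{theorem}\label{thm1}
Let $-5/2\le\lambda\le0$ and $2\le q\le 9/4$. If $f\in C^1([0,T];X)$ is a nonnegative radial solution of \eqref{BE}, then $t\mapsto J_q(f(t))$ is nonincreasing.
\end{theorem}

Unweighted higher moments of $\nabla\log f$ were used by Lions and Toscani \cite{LT} in the central limit theorem. The weight in \eqref{Jq} has the following meaning. As in Alonso and Carneiro \cite{AC}, write a radial function as $f(v)=\wf(|v|^2)$, and put
\begin{equation}\label{beta}
\beta=-\wf'/\wf\quad\text{on }\{\wf>0\},\qquad \beta=0\quad\text{elsewhere}.
\end{equation}
This is a local inverse temperature, constant for a Maxwellian, and
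\begin{equation}\label{Jbeta}
J_q(f)=2^q\int_{\R^3}\bigl|\beta(|v|^2)\bigr|^q\,|v|^2f\dd v
\end{equation}
is its $q$-th moment with respect to the distribution of \emph{energy}.

Theorem \ref{thm1} is proved in Section 2. From \cite{McK,V1} we take the idea of writing a logarithmic derivative as a conditional mean and applying Jensen's inequality. From \cite{GS,ISV} we take the idea of working with the two-particle density. The main new step is Lemma \ref{lemkey}, an exact formula for the radial derivative of $Q(f,f)$. It shows that a collision replaces the two incoming values of $\beta$ by a random affine combination of them with the correct mean. For $\lambda<0$ this combination need not be convex. However, its variance is at most $2/3$ of the incoming variance, and this leaves room for exponents $q>2$.

\subsection{Global $L^p$-bounds}
The $L^p$-theory of \eqref{BE} began with Carleman's study \cite{C} of radial solutions for hard spheres. For hard potentials it was developed by Arkeryd \cite{A}, Gustafsson \cite{G}, and Mouhot and Villani \cite{MV}. Alonso and Carneiro \cite{AC} used radial symmetrization to obtain Young's inequality for $Q^+$ with explicit constants, and with Gamba \cite{ACG} they extended the method to soft potentials.

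For soft potentials such inequalities lead to superlinear differential inequalities for the $L^p$-norms, and hence to bounds for short times only. Cho \cite{Cho} constructed local smooth solutions and left global existence open. Global results concern weak solutions \cite{V2,CCL} or kernels whose singularity at $u=0$ has been removed \cite{TV}.

The closest result is due to Li \cite{Li}. For $-3<\lambda\le-2$, bounded angular kernels and smooth data with Gaussian decay, Li uses the Fisher information to construct global solutions that converge to equilibrium in $L^1\cap L^3$. No symmetry is assumed. These solutions are shown to be bounded for $\lambda=-2$, and for $\lambda$ in a neighborhood of $-2$ \emph{that depends on the data}. Boundedness in general is stated there as an open problem.

In Section 3 we solve this problem for radial solutions of \eqref{BE} in the upper half of the very soft range, with no restriction on the size of the data.

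\begin{theorem}\label{thm2}
Let $-5/2\le\lambda\le0$, and let $f_0\in X$ be nonnegative and radial, with $J_0:=J_{9/4}(f_0)<\infty$. Then \eqref{BE} has a solution $f\in C^1([0,\infty);X)$ with $f(0)=f_0$, unique in $C^1([0,\infty);L^1\cap L^\infty)$. It is nonnegative and radial, it conserves mass and energy, and
\begin{equation}\label{nubound}
\sup_{t\ge0}\|\nu_{f(t)}\|_\infty\le\|f_0\|_1+5J_0 .
\end{equation}
If $\lambda>-5/2$, then moreover
\begin{equation}\label{Lp}
\sup_{t\ge0}\|f(t)\|_{L^p(\R^3)}\le C\qquad\text{for all }1\le p\le\infty,
\end{equation}
with an explicit constant $C$ depending only on $\lambda$, $J_0$, $\|f_0\|_\infty$ and the mass and energy of $f_0$.
\end{theorem}

The hypotheses hold for $f_0=\varphi^3$ with any radial $0\le\varphi\in C^1_c(\R^3)$. Hence the admissible data are dense among nonnegative radial functions in $L^p$, $p<\infty$.

Since \eqref{Lp} is uniform in time, it can be combined with \cite{Li} to treat nearby data without symmetry. For $K,\kappa>0$ let $\mathcal D(K,\kappa)$ be the set of $0\le g\in C^2(\R^3)$ with mass $1$, mean $0$ and temperature $1$ whose derivatives of order at most two are bounded by $Ke^{-\kappa|v|^2}$.

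\begin{corollary}\label{cor}
Let $-5/2<\lambda\le-2$, and let $f_0\in\mathcal D(K,\kappa)$ be radial with $J_{9/4}(f_0)<\infty$. There is $\varepsilon>0$ such that every $g_0\in\mathcal D(K,\kappa)$ with $\|g_0-f_0\|_\infty<\varepsilon$, radial or not, gives a global solution $g$ of \eqref{BE} with $\sup_{t\ge0}\|g(t)\|_\infty<\infty$.
\end{corollary}

Theorems \ref{thm1} and \ref{thm2} do not depend on \cite{ISV} or \cite{Li}. They fall short of the full problem in three ways: we do not treat $-3<\lambda<-5/2$, nonconstant angular kernels, or data far from radial. The value $-5/2$ comes from the elementary estimates in Lemmas \ref{lemY} and \ref{lemtwo}, and we do not claim that it is optimal.

\section{The collision operator on radial functions}

\subsection{Reduction to a one-dimensional kernel}
Throughout this section
\[
a=-\lambda/2\in[0,\,5/4].
\]
To a pair $(v,v_*)$ we attach the variables
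\[
E=|v|^2+|v_*|^2,\qquad y=\frac{|v|^2-|v_*|^2}{E},\qquad x_\pm=\frac{E(1\pm y)}2,
\]
so that $x_+=|v|^2$ and $x_-=|v_*|^2$. We write $s=\sqrt{1-y^2}$ and $y\vee\sigma=\max(y,\sigma)$. For $0<y<1$ let
\begin{equation}\label{w}
w(y)=\int_{\{0<\chi<\pi/2\,:\ \sin2\chi>y\}}(\sin\chi)^\lambda\dd\chi,\qquad W(y)=\int_y^1w(\sigma)\dd\sigma,
\end{equation}
and
\[
N(y)=\int_0^1w(y\vee\sigma)\dd\sigma=y\,w(y)+W(y).
\]
Finally, let $\mathrm d\mu(E)=2^{-a}\pi^2E^{2-a}\dd E$ on $(0,\infty)$.

\begin{lemma}\label{lemred}
Let $F$ and $\Psi$ be nonnegative functions of $(E,y)$, even in $y$, and regard them as functions of $(v,v_*)$. Then
\begin{equation}\label{red}
\begin{split}
\frac1{8\pi}\iiint|u|^\lambda\,&F(v',v_*')\,\Psi(v,v_*)\dd\omega\dd v\dd v_*\\
&=\int_0^\infty\!\!\int_0^1\!\!\int_0^1w(y\vee\sigma)\,F(E,\sigma)\,\Psi(E,y)\dd\sigma\dd y\dd\mu(E).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{redloss}
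\frac12\iint|u|^\lambda\,\Psi\dd v\dd v_*=\int_0^\infty\!\!\int_0^1N(y)\,\Psi(E,y)\dd y\dd\mu(E).
\end{equation}
\end{lemma}

\begin{proof}
Write $|v+v_*|=\sqrt{2E}\cos\chi$, $|u|=\sqrt{2E}\sin\chi$ and $\rho=\sin2\chi$. A collision preserves $E$ and $\chi$, and the image of $\mathrm dv\dd v_*$ in these variables is $2\pi^2E^2\rho^2\dd E\dd\chi$. The ratio $y/\rho$ is the cosine of the angle between $u$ and $v+v_*$. After the collision, $y$ takes a value $\sigma$ such that $\sigma/\rho$ is the cosine of the angle between $\omega$ and $v+v_*$. Since we are in dimension three, $y$ and $\sigma$ are independent and uniform on $(-\rho,\rho)$ for given $E$ and $\chi$. By evenness, the left side of \eqref{red} equals
\[
\pi^2\int_0^\infty E^2(2E)^{-a}\int_0^{\pi/2}(\sin\chi)^\lambda\int_0^\rho\!\!\int_0^\rho F(E,\sigma)\,\Psi(E,y)\dd\sigma\dd y\dd\chi\dd E .
\]
Integrating first in $\chi$ gives \eqref{red}. Formula \eqref{redloss} is the case $F=1$.
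\end{proof}

The information that we need about $w$ is contained in the functions
\[
h=\frac ws,\qquad \ell(y)=-\frac{y\,h'(y)}{h(y)} .
\]

\begin{lemma}\label{lemell}
We have $0\le\ell\le3/2$ on $(0,1)$. If $a\le1$, then $\ell\le1$.
\end{lemma}

\begin{proof}
Write $y=\sin2\chi$ with $0<\chi<\pi/4$, so that $s=\cos2\chi$. From \eqref{w},
\begin{equation}\label{wprime}
-w'(y)=\frac{A_a}{2s},\qquad A_a=(\sin\chi)^{-2a}+(\cos\chi)^{-2a}.
\end{equation}
For $k\ge0$ the functions $w$ and $sy^{-k}$ are decreasing and vanish at $y=1$. Hence their quotient $y^kh(y)$ is the mean over $(y,1)$, with respect to a fixed positive weight, of
\[
R_k=\frac{w'}{(sy^{-k})'}=\frac{y^{k+1}A_a}{2\,(ks^2+y^2)} .
\]
If $R_k$ is monotone, then $y^kh$ is monotone in the same direction. Observe that
\[
-\partial_\chi\log A_a=2a\,\frac{\cot\chi-(\tan\chi)^{2a+1}}{1+(\tan\chi)^{2a}}
\]
is nonnegative and increasing in $a$. In particular $R_0=A_a/2y$ decreases, and so $\ell\ge0$.

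For the upper bounds it now suffices to show that $R_1$ is nondecreasing when $a=1$, and that $R_{3/2}$ is nondecreasing when $a=5/4$. In the first case $R_1\equiv2$. In the second case $R_{3/2}$ is a constant multiple of
\[
\frac{(1+s)^{5/4}+(1-s)^{5/4}}{1+s^2/2},
\]
and we must show that this does not increase with $s$. With $t=\bigl(\frac{1-s}{1+s}\bigr)^{1/4}$, the condition on the derivative reads
\[
\tfrac54\,(1-t)\bigl(1+\tfrac{s^2}2\bigr)\le s\,(1+s)(1+t^5).
\]
The left side is at most $\frac{15}8(1-t)$. Since $s=\frac{1-t^4}{1+t^4}\ge1-t^2\ge1-t$, the right side is at least $(1-t)(1+t)(1+s)\ge2(1-t)$.
\end{proof}

\subsection{The random variable $Y$}
Fix $\sigma\in(0,1)$ and put $m=W(\sigma)/w(\sigma)$. Then $N(\sigma)=(\sigma+m)\,w(\sigma)$, and $m\le1-\sigma$ because $w$ decreases. On $(-1,1)$ we consider the probability measure
\[
\mathrm dP_\sigma(y)=\frac{w(|y|\vee\sigma)}{N(\sigma)}\,\frac{1+y}2\dd y,
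\]
with expectation $\Ex_\sigma$, and the function
\begin{equation}\label{Y}
Y(\sigma,y)=
\begin{cases}
\sigma\Bigl(a+\ell(|y|)\,\dfrac{1-y}{y}\Bigr)&\text{if }|y|>\sigma,\\[3mm]
m\Bigl(-a+\dfrac{y}{1+y}\Bigr)&\text{if }|y|<\sigma.
\end{cases}
\end{equation}

\begin{lemma}\label{lemY}
We have
\begin{equation}\label{Yeasy}
\Ex_\sigma Y=0,\qquad|Y|\le2,\qquad\Ex_\sigma|Y|\le6\,(1-\sigma),
\end{equation}
and
\begin{equation}\label{Yvar}
\Ex_\sigma Y^2\le\tfrac23\,(1-\sigma^2).
\end{equation}
\end{lemma}

\begin{proof}
The terms of $(1+y)Y$ that do not contain $a$ are odd in $y$. Therefore $N(\sigma)\,\Ex_\sigma Y=a\sigma W(\sigma)-am\sigma w(\sigma)=0$.

For $y>\sigma$, Lemma \ref{lemell} gives $0\le Y\le\frac54\sigma+\frac32(1-\sigma)\le\frac32$. For $y<-\sigma$ we have $a\sigma-\ell\,(1+\sigma)\le Y\le a\sigma$. The lower bound is at least $-2$, since either $\ell\le1$, or $a\ge1$ and $\ell\le\frac32$. For $|y|<\sigma$ we have $|Y|\le\frac54(1-\sigma)+\sigma$. Hence $|Y|\le2$.

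This also gives the third claim in \eqref{Yeasy} when $\sigma\le\frac12$. When $\sigma>\frac12$, the set $|y|>\sigma$ has probability $m/(\sigma+m)\le2m$, and the set $|y|<\sigma$ contributes at most $m(a+\frac12)\le2m$ to $\Ex_\sigma|Y|$. Thus $\Ex_\sigma|Y|\le6m$.

We turn to \eqref{Yvar}. Adding the contributions of $y$ and $-y$, we find
\[
N(\sigma)\,\Ex_\sigma Y^2=\sigma^2\int_\sigma^1w\Bigl(a^2+\frac{s^2\ell^2}{y^2}\Bigr)\dd y+m^2w(\sigma)\int_0^\sigma\Bigl(a^2+\frac{y^2}{s^2}\Bigr)\dd y .
\]
That is,
\begin{equation}\label{varformula}
\Ex_\sigma Y^2=a^2\sigma m+\frac{\sigma^2I_1+m^2I_2}{\sigma+m},
\end{equation}
where
\[
I_1=\frac1{w(\sigma)}\int_\sigma^1\frac{ws^2\ell^2}{y^2}\dd y,\qquad I_2=\int_0^\sigma\frac{y^2}{s^2}\dd y\le\frac{\sigma^3}{3(1-\sigma^2)} .
\]
Set $z=\sigma^2$ and $\xi=\sigma m/(1-\sigma^2)$. We integrate two identities over $(\sigma,1)$, using that $h$ is bounded near $y=1$. The first is
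\[
-\Bigl(\frac{s^3h}y\Bigr)'=3w+(1+\ell)\,\frac{ws^2}{y^2}.
\]
Since $\ell^2\le\frac9{10}(1+\ell)$ for $0\le\ell\le\frac32$, it gives
\begin{equation}\label{I1}
\xi\le\frac13\qquad\text{and}\qquad I_1\le\frac9{10}\,\frac{1-\sigma^2}{\sigma}\,(1-3\xi).
\end{equation}
The second is
\[
-\Bigl(\frac{ys^3h}{1+y^2}\Bigr)'=\frac w{1+y^2}\Bigl((\ell-1)s^2+3y^2+\frac{2y^2s^2}{1+y^2}\Bigr).
\]
The last bracket is at most $\frac32s^2+3y^2=\frac32(1+y^2)$, and we obtain
\begin{equation}\label{xi0}
\xi\ge\xi_0:=\frac{2z}{3(1+z)} .
\end{equation}
Now divide \eqref{varformula} by $1-\sigma^2$. The first term becomes $a^2\xi$, and the term with $I_2$ is at most $\xi^2/3\le\xi/9$. Since $a^2+\frac19\le\frac95$, \eqref{I1} yields
\[
\frac{\Ex_\sigma Y^2}{1-\sigma^2}\le\Gamma(\xi):=\frac95\,\xi+\frac9{10}\,\frac{z\,(1-3\xi)}{z+(1-z)\,\xi}.
\]
The function $\Gamma$ is convex, so we only need to check $\xi=\frac13$ and $\xi=\xi_0$. We have $\Gamma(\frac13)=\frac35$, and
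\[
\Gamma(\xi_0)=\frac{6z}{5(1+z)}+\frac{27(1-z)}{10(5+z)}=\frac23-\frac{65z^2-60z+19}{30(1+z)(5+z)} .
\]
The quadratic in the last numerator has negative discriminant, which proves \eqref{Yvar}.
\end{proof}

The number $1-\sigma^2$ is the variance of a centered variable with the two values $1-\sigma$ and $-1-\sigma$. The factor $2/3$ allows us to compare higher moments as well.

\begin{lemma}\label{lemtwo}
For $2\le q\le9/4$ and $b,d\in\R$,
\begin{equation}\label{two}
\Ex_\sigma|b+Yd|^q\le\frac{1+\sigma}2\,\bigl|b+(1-\sigma)d\bigr|^q+\frac{1-\sigma}2\,\bigl|b-(1+\sigma)d\bigr|^q .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may take $d=1$. Let $\theta=q-2\in[0,\frac14]$. Taylor's formula, the concavity of $r\mapsto r^\theta$ and Lemma \ref{lemY} give
\begin{equation}\label{upper}
\begin{split}
\Ex_\sigma|b+Y|^q-|b|^q&=q(q-1)\,\Ex_\sigma\Bigl[Y^2\int_0^1(1-t)\,|b+tY|^\theta\dd t\Bigr]\\
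&\le\frac{q(q-1)}3\,(1-\sigma^2)\bigl(|b|+\tfrac23\bigr)^\theta .
\end{split}
\end{equation}
Let $\Delta$ be the right side of \eqref{two} minus $|b|^q$. We bound it from below in two ways. By Jensen's inequality,
\begin{equation}\label{lower1}
\Delta\ge(b^2+1-\sigma^2)^{q/2}-|b|^q\ge\frac q2\,(1-\sigma^2)\,|b|^\theta .
\end{equation}
Also, $\Delta=q(q-1)\int|t|^\theta\,T(t)\dd t$, where $T$ is the tent function on $[b-1-\sigma,\,b+1-\sigma]$ with peak at $b$ and height $(1-\sigma^2)/2$. Its superlevel sets are intervals with the same lengths as those of $\frac12(1-\sigma^2)(1-|t|)_+$. Among intervals of a given length, the centered one minimizes $\int|t|^\theta\dd t$. Hence
\begin{equation}\label{lower2}
\Delta\ge q(q-1)(1-\sigma^2)\int_0^1t^\theta(1-t)\dd t=1-\sigma^2 .
\end{equation}
If $|b|\le\frac58$, the quotient of the bounds in \eqref{upper} and \eqref{lower2} is at most $\frac{15}{16}\bigl(\frac{31}{24}\bigr)^{1/4}$. If $|b|\ge\frac58$, the quotient of the bounds in \eqref{upper} and \eqref{lower1} is at most $\frac56\bigl(\frac{31}{15}\bigr)^{1/4}$. Both numbers are less than $1$, because
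\[
\tfrac{31}{24}<1.292<\bigl(\tfrac{16}{15}\bigr)^4\qquad\text{and}\qquad\tfrac{31}{15}<2.07<\bigl(\tfrac65\bigr)^4 .\qedhere
\]
\end{proof}

\subsection{The radial derivative of $Q(f,f)$}
For a function $p$ on $(0,\infty)$ we define two functions of $(E,y)$,
\[
\av p=\frac{1+y}2\,p(x_+)+\frac{1-y}2\,p(x_-),\qquad[p]=\frac{p(x_+)-p(x_-)}2 .
\]
Note that
\begin{equation}\label{pm}
p(x_+)=\av p+(1-y)[p],\qquad p(x_-)=\av p-(1+y)[p].
\end{equation}
In integrals over $\R^3$, functions on $(0,\infty)$ are evaluated at $|v|^2$.

Let $0\le f\in X$ be radial, let $\beta$ be given by \eqref{beta}, and put $F(E,y)=\wf(x_+)\wf(x_-)$. On the set of $(E,\sigma,y)\in(0,\infty)\times(0,1)\times(-1,1)$ we define a measure $\Pi$ and two functions $x$ and $Z$ by
\begin{gather*}
\mathrm d\Pi=E\,N(\sigma)\,F(E,\sigma)\dd P_\sigma(y)\dd\sigma\dd\mu(E),\\
x=\frac{E(1+y)}2,\qquad Z=\av\beta(E,\sigma)+Y(\sigma,y)\,[\beta](E,\sigma).
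\end{gather*}
Here $(E,\sigma)$ describes the incoming pair, and $x$ is the squared speed of an outgoing particle. For $p\ge0$, we apply \eqref{red} with $\Psi=E\av p$ and \eqref{redloss} with $\Psi=EF\av p$. This gives
\begin{equation}\label{marg}
\int p(x)\dd\Pi=\int_{\R^3}p\,|v|^2Q^+(f,f)\dd v,\qquad\int\av p(E,\sigma)\dd\Pi=\int_{\R^3}p\,|v|^2\nu_ff\dd v .
\end{equation}
Writing $\beta_\pm=\beta(E(1\pm\sigma)/2)$, we have $Z=c_+\beta_++c_-\beta_-$ with $c_\pm=\frac12(1\pm(\sigma+Y))$. By \eqref{Yeasy},
\begin{equation}\label{cpm}
|c_+|+|c_-|\le3,\qquad\Ex_\sigma|c_\pm|\le7\,\frac{1\pm\sigma}2 .
\end{equation}
We also record the elementary bound
\begin{equation}\label{interp}
\|\nu_{|g|}\|_\infty\le C\,\|g\|_1^{1+\lambda/3}\,\|g\|_\infty^{-\lambda/3}.
\end{equation}
It follows from \eqref{marg}--\eqref{interp} that $\Pi$ is finite and that $Z\in L^1(\Pi)$.

\begin{lemma}\label{lemkey}
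Let $\beta^\star(x)$ be the conditional mean of $Z$ given $x$, with respect to $\Pi$. Then, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{key}
-\frac{\mathrm d}{\mathrm dx}\,\widetilde{Q(f,f)}=\widetilde{Q^+(f,f)}\;\beta^\star-\widetilde{\nu_f}\,\wf\,\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in C_c^\infty(0,\infty)$ and $\psi=x^{-1/2}(x^{3/2}p)'=xp'+\frac32p$. For radial integrands $\mathrm dv=2\pi x^{1/2}\dd x$. So, by \eqref{marg}, the claim is that
\begin{equation}\label{weakkey}
\int_{\R^3}Q(f,f)\,\psi\dd v=\int p(x)\,Z\dd\Pi-\int_{\R^3}p\,\beta\,|v|^2\nu_ff\dd v .
\end{equation}
The right side is a bilinear form in $(\wf',\wf)$. By \eqref{cpm} and \eqref{redloss}, its value at a pair $(\widetilde g_1',\widetilde g_2)$ is bounded by
\[
C\,\|p\|_\infty\,\bigl\||v|\nabla g_1\bigr\|_1\,\|\nu_{|g_2|}\|_\infty .
\]
Cutting off and mollifying, we find uniformly bounded radial $f_n\ge0$ with $\wf_n\in C_c^\infty(0,\infty)$ such that $f_n\to f$ and $|v|\nabla f_n\to|v|\nabla f$ in $L^1$. By \eqref{interp}, both sides of \eqref{weakkey} pass to the limit. We may therefore assume that $\wf\in C_c^\infty(0,\infty)$.

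By Lemma \ref{lemred}, the left side of \eqref{weakkey} is $\int_0^\infty\!\int_0^1G\,\Psi\dd y\dd\mu(E)$, where
\[
G(E,y)=\int_0^1w(y\vee\sigma)\bigl(F(E,\sigma)-F(E,y)\bigr)\dd\sigma,\qquad\Psi=\psi(x_+)+\psi(x_-).
\]
Direct differentiation shows that
\begin{equation}\label{Psi}
\begin{split}
\Psi&=E\,\partial_E\av p+3\av p+s^2\partial_y[p]-3y[p]\\
&=E^{-2}\partial_E\bigl(E^3\av p\bigr)+s^{-1}\partial_y\bigl(s^3[p]\bigr),
\end{split}
\end{equation}
and that $\partial_EF=-F\av\beta$ and $\partial_yF=-EF[\beta]$. Writing $F(E,\sigma)-F(E,y)$ as the integral of its derivative, we obtain
\[
G=E\,(wU-V),\qquad U(y)=\int_0^y\sigma\,F[\beta]\dd\sigma,\qquad V(y)=\int_y^1WF[\beta]\dd\sigma .
\]
The derivatives of $G$ are
\[
\partial_yG=E\bigl(w'U+NF[\beta]\bigr),\qquad-\partial_EG=\int_0^1w(y\vee\sigma)\,F\av\beta\dd\sigma-NF\av\beta .
\]
We now integrate by parts using \eqref{Psi}. To justify this, note that $F$ is smooth, even in $y$, and compactly supported in $E\in(0,\infty)$. So $F[\beta]=O(y)$ and $U=O(y^3)$, while \eqref{wprime} gives $w'=O(y^{-5/2}s^{-1})$. Hence $G$, $\partial_EG$ and $s\,\partial_yG$ are bounded. The boundary term $s^2[p]\,G$ vanishes at $y=0$ and at $y=1$. The left side of \eqref{weakkey} is therefore
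\[
\int_0^\infty\!\!\int_0^1\Bigl(\av p\,(aG-E\,\partial_EG)-[p]\,(s^2\partial_yG+yG)\Bigr)\dd y\dd\mu(E).
\]
Since $-(s^2w'+yw)=ws^2\ell/y$, the integrand equals $E$ times
\begin{equation}\label{integrand}
\begin{split}
&-NF\bigl(\av p\av\beta+s^2[p][\beta]\bigr)+\av p\int_0^1w(y\vee\sigma)\,F\av\beta\dd\sigma\\
&\qquad+\Bigl(a\av p+\frac{s^2\ell}{y}\,[p]\Bigr)wU+\bigl(-a\av p+y[p]\bigr)V .
\end{split}
\end{equation}
We have $\av p\av\beta+s^2[p][\beta]=\av{p\beta}$. By \eqref{marg}, the first term of \eqref{integrand} thus produces the last term of \eqref{weakkey}.

In the other three terms we fix $\sigma$ and integrate first in $y$, moving the part that contains $p(x_-)$ to negative values of $y$. The second term gives
\[
\bigl(NF\av\beta\bigr)(E,\sigma)\;\Ex_\sigma\,p(x).
\]
The last two give $(F[\beta])(E,\sigma)$ times
\[
\sigma\int_\sigma^1w\Bigl(a\av p+\frac{s^2\ell}y\,[p]\Bigr)\dd y+W(\sigma)\int_0^\sigma\bigl(-a\av p+y[p]\bigr)\dd y,
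\]
and by \eqref{Y} this expression is $N(\sigma)\,\Ex_\sigma\bigl(Yp(x)\bigr)$. Together the three terms produce $\int p(x)Z\dd\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It suffices to show that $J_q(f(t))\le J_q(f(0))$ when the right side is finite. Let $\Phi_R(b)=|b|^q$ for $|b|\le R$, continued by its tangent lines for $|b|>R$. Then $\Phi_R$ is even and convex, it increases to $|b|^q$ as $R\to\infty$, and $\Phi_R(3b)\le3^q\Phi_R(b)$. Put
\[
H_R(f)=\int_{\R^3}\Phi_R(\beta)\,|v|^2f\dd v .
\]
The function $(r,g)\mapsto r\,\Phi_R(g/r)$ has bounded gradient on $\{r>0\}$. Hence $H_R$ is Lipschitz on the nonnegative radial functions in $X$, and $t\mapsto H_R(f(t))$ is Lipschitz.

Fix $t$. For small $\tau>0$ we have $\tau\nu_f\le1$, and $f(t+\tau)=f_\tau+o(\tau)$ in $X$, where
\[
f_\tau=(1-\tau\nu_f)f+\tau\,Q^+(f,f)\ge0 .
\]
By Lemma \ref{lemkey}, $-\wf_\tau'/\wf_\tau$ is the mean of $\beta$ and $\beta^\star$ with the weights $(1-\tau\nu_f)f$ and $\tau Q^+(f,f)$. We apply Jensen's inequality to this mean and then to the conditional mean $\beta^\star$, and we use \eqref{marg}. For almost every $t$ we obtain
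\begin{equation}\label{diff}
\frac{\mathrm d}{\mathrm dt}H_R(f)\le\int\Phi_R(Z)\dd\Pi-\int\av{\Phi_R(\beta)}(E,\sigma)\dd\Pi .
\end{equation}

We first check that $J_q(f(t))$ stays finite. By \eqref{cpm} and convexity,
\[
\Phi_R(Z)\le3^{q-1}\bigl(|c_+|\,\Phi_R(\beta_+)+|c_-|\,\Phi_R(\beta_-)\bigr).
\]
So, by \eqref{cpm} and \eqref{marg}, each integral in \eqref{diff} is at most $C\|\nu_f\|_\infty H_R(f)$, with $C$ independent of $R$. Gronwall's lemma and \eqref{Jbeta} show that $H_R(f)$ and both integrals are bounded on $[0,T]$, uniformly in $R$.

We may now integrate \eqref{diff} in time and let $R\to\infty$ in each term, by monotone convergence:
\[
J_q(f(t))-J_q(f(0))\le2^q\int_0^t\!\!\int\Bigl(|Z|^q-\av{|\beta|^q}(E,\sigma)\Bigr)\dd\Pi\dd t' .
\]
Lemma \ref{lemtwo} with $b=\av\beta$ and $d=[\beta]$, together with \eqref{pm}, says that $\Ex_\sigma|Z|^q\le\av{|\beta|^q}(E,\sigma)$. Hence the right side is nonpositive.
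\end{proof}

\section{Global solutions}

In this section $-5/2\le\lambda\le0$. We begin with the local theory, which is standard. For our kernel, Carleman's representation (see \cite[Section 3]{AC}) reads
\begin{equation}\label{Car}
Q^+(f,g)(v)=\frac1\pi\int_{\R^3}\frac{f(v+k)}{|k|}\int_{\{k\cdot z=0\}}g(v+z)\,|k+z|^{\lambda-1}\dd\pi_z\dd k,
\end{equation}
where $\mathrm d\pi_z$ is area on the plane $\{k\cdot z=0\}$. The measure $|k|^{-1}\mathrm d\pi_z\dd k$ is symmetric in $k$ and $z$. Hence
\begin{equation}\label{split}
Q^+(f,g)=S(f,g)+S(g,f),
\end{equation}
where $S$ is the part of \eqref{Car} with $|z|\le|k|$. Since $|k+z|\ge|k|$,
\begin{equation}\label{Sbound}
|S(f,g)(v)|\le\int_{\R^3}|f(v+k)|\,|k|^\lambda\Bigl(\frac1{\pi|k|^2}\int_{\{k\cdot z=0,\ |z|\le|k|\}}|g(v+z)|\dd\pi_z\Bigr)\dd k .
\end{equation}

\begin{lemma}\label{lemloc}
The bilinear operator $Q$ is bounded on $L^1\cap L^\infty$ and on $X$. For $0\le f_0\in X$ there is a maximal solution $0\le f\in C^1([0,T_*);X)$ of \eqref{BE}, unique in $C^1([0,T_*);L^1\cap L^\infty)$. It conserves mass and energy, and it is radial if $f_0$ is. If $T_*<\infty$, then $\sup_{t<T_*}\|\nu_{f(t)}\|_\infty=\infty$.
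\end{lemma}

\begin{proof}
By \eqref{split}, \eqref{Sbound} and the exchange of pre- and post-collisional velocities,
\[
\|Q^\pm(f,g)\|_p\le\|\nu_{|f|}\|_\infty\|g\|_p+\|\nu_{|g|}\|_\infty\|f\|_p,\qquad p=1,\infty .
\]
Since $Q^\pm$ commute with translations, we have
\[
\nabla Q^\pm(f,g)=Q^\pm(\nabla f,g)+Q^\pm(f,\nabla g).
\]
For the weights in the norm of $X$ we use the inequalities
\[
|v'|^2\le|v|^2+|v_*|^2,\qquad\max(|v|,|v'|)\le\min(|v|,|v_*|)+|u|,
\]
and $|u|^{\lambda+1}\le|u|^\lambda+|v|+|v_*|$. They give
\begin{equation}\label{tame}
\|Q^\pm(f,g)\|_X\le C\bigl(n(f)\,\|g\|_X+n(g)\,\|f\|_X\bigr),
\end{equation}
where $n(f)=\|\nu_{|f|}\|_\infty+\|(1+|v|)f\|_1$. With \eqref{interp}, this proves the first claim.

Local existence and uniqueness follow from Picard's theorem. We may run the iteration on the equation
\[
\partial_tf+\Lambda f=Q^+(f,f)+(\Lambda-\nu_f)f
\]
with a large constant $\Lambda$, and then it preserves nonnegativity and radial symmetry. The conservation laws hold because $(1+|v|^2)Q^\pm(f,f)\in L^1$. The last claim follows from \eqref{tame} and Gronwall's lemma.
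\end{proof}

The next lemma shows that $J_{9/4}$ controls the collision frequency.

\begin{lemma}\label{lemHardy}
Let $0\le f\in X$ be radial and let $J=J_{9/4}(f)$. Then
\begin{equation}\label{Hardy}
\sup_{v\in\R^3}\int_{\R^3}\frac{f(v_*)}{|v-v_*|^{5/2}}\dd v_*\le5J\qquad\text{and}\qquad f(v)\le J\,|v|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that $J<\infty$. Let $q=9/4$ and $\phi=\wf^{\,1/q}$. Passing to the limit in $(\wf+\varepsilon)^{1/q}$, we see that $\phi$ is locally absolutely continuous on $(0,\infty)$ and that
\[
J=2\pi\,(2q)^q\int_0^\infty|\phi'|^q\,x^{3/2}\dd x .
\]
Since $f$ is integrable, $\liminf_{x\to\infty}\phi(x)=0$. Therefore
\[
f(v)\le f^\sharp(v):=\Bigl(\int_{|v|^2}^\infty|\phi'|\dd x\Bigr)^q .
\]
Hardy's inequality on the half-line gives
\begin{align*}
\int_{\R^3}\frac{f^\sharp(v)}{|v|^{5/2}}\dd v&=2\pi\int_0^\infty\Bigl(\int_x^\infty|\phi'|\Bigr)^qx^{-3/4}\dd x\\
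&\le2\pi\,(4q)^q\int_0^\infty|\phi'|^q\,x^{3/2}\dd x=2^qJ\le5J .
\end{align*}
The function $f^\sharp$ is radially nonincreasing, so the first bound in \eqref{Hardy} follows from the Hardy--Littlewood rearrangement inequality. Restricting the integral of $f^\sharp|v|^{-5/2}$ to a ball, we also get $8\pi|v|^{1/2}f^\sharp(v)\le5J$. This gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f$ be the solution from Lemma \ref{lemloc}. Write $m_0=\int f_0$ and $m_2=\int|v|^2f_0$. We may assume that $m_0>0$. By Theorem \ref{thm1}, $J_{9/4}(f(t))\le J_0$ on $[0,T_*)$. Since $|u|^\lambda\le1+|u|^{-5/2}$, Lemma \ref{lemHardy} gives $\|\nu_{f(t)}\|_\infty\le m_0+5J_0$. Hence $T_*=\infty$ and \eqref{nubound} holds.

Now let $\lambda>-5/2$. By interpolation it suffices to prove \eqref{Lp} for $p=\infty$. Fix $T$ and set $L=\sup_{t\le T}\|f(t)\|_\infty$. For $|v|\ge1$ we have $f\le J_0$ by \eqref{Hardy}. For $|v|\le1$, Jensen's inequality and the conservation laws give
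\[
\nu_f(v)\ge m_0\Bigl(|v|^2+\frac{m_2}{m_0}\Bigr)^{\lambda/2}\ge\nu_0:=m_0\Bigl(1+\frac{m_2}{m_0}\Bigr)^{\lambda/2}.
\]
We estimate $Q^+(f,f)=2S(f,f)$ by \eqref{Sbound}. When $|k|\le\delta$ we bound the mean over the disc by $L$. When $|k|>\delta$ we use $f\le J_0|v|^{-1/2}$, and the fact that the mean of $|v|^{-1/2}$ over any flat disc of radius $|k|$ is at most $\frac43|k|^{-1/2}$. With \eqref{Hardy} this yields
\[
Q^+(f,f)\le10\,J_0\,\delta^{\lambda+5/2}\,L+\tfrac83\,J_0\,m_0\,\delta^{\lambda-1/2}.
\]
Choose $\delta$ so that $10J_0\,\delta^{\lambda+5/2}=\nu_0/2$. For $|v|\le1$ and $t\le T$ we then have
\[
\partial_tf+\nu_0f\le\tfrac12\,\nu_0L+\tfrac83\,J_0\,m_0\,\delta^{\lambda-1/2},
\]
and consequently
\[
L\le\max\Bigl\{\|f_0\|_\infty,\ J_0,\ \frac{16\,J_0\,m_0}{3\,\nu_0}\,\delta^{\lambda-1/2}\Bigr\}.
\]
The right side does not depend on $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
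Let $M$ be the Maxwellian with mass $1$, mean $0$ and temperature $1$. We use the following consequence of \cite[Theorem 2.16]{Li}. For $-3<\lambda\le-2$ there are constants $C,c>0$, depending only on $K$, $\kappa$ and $\lambda$, such that the bounded solution $g$ with datum $g_0\in\mathcal D(K,\kappa)$ satisfies
\[
\|g(t)-M\|_1\le\eta(t):=C\exp\bigl(-c\,t^{2/(2-\lambda)}\bigr)
\]
for as long as it exists.

Since $Q^+$ is symmetric, the difference $r=g-M$ solves
\[
\partial_tr+\nu_g\,r=Q^+(r,g+M)-M\nu_r .
\]
For $\lambda<-1$ the integral of $|k+z|^{\lambda-1}$ over the plane in \eqref{Car} is a finite multiple of $|k|^{\lambda+1}$. Hence $\|Q^+(r,g+M)\|_\infty\le C\|\nu_{|r|}\|_\infty\|g+M\|_\infty$. By \eqref{interp}, for $t\ge T$,
\begin{equation}\label{boot}
\|r(t)\|_\infty\le\|r(T)\|_\infty+C_1\int_T^t\bigl(1+\|r\|_\infty\bigr)^2\,\eta^{1+\lambda/3}\dd t' .
\end{equation}
By Theorem \ref{thm2}, $L=\sup_{t\ge0}\|f(t)-M\|_\infty$ is finite. Choose $T$ so that
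\[
C_1(L+3)^2\int_T^\infty\eta^{1+\lambda/3}\dd t<1 .
\]
If $\varepsilon$ is small, the Gaussian bounds make $g_0-f_0$ small in $L^1\cap L^\infty$. By continuous dependence in that space, $g$ exists on $[0,T]$ and $\|r\|_\infty\le L+1$ there. Then \eqref{boot} shows that $\|r(t)\|_\infty$ never reaches $L+2$, and Lemma \ref{lemloc} shows that $g$ is global.
\end{proof}

\end{document}
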